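\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\title{The Baum--Connes conjecture for abelian covers of arbitrary lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tG}{\widetilde\Gamma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hol}{hol}

\begin{document}

\begin{abstract}
Every lattice in a virtually connected Lie group is the quotient, by a free abelian normal subgroup, of an explicit torsionfree group satisfying the Baum--Connes conjecture with coefficients. Hence a spectral gap of a periodic operator on the lattice has an integral label unless some magnetic field closes it. We prove this last statement also for all countable groups without elements of order two.
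\end{abstract}

\maketitle

\section*{Introduction}

\noindent Kammeyer, L\"uck and R\"uping \cite{KLR} proved the Farrell--Jones conjecture for all lattices in virtually connected Lie groups. They pointed out that its analytic counterpart, the Baum--Connes conjecture \cite{BCH}, was unknown for $\mathrm{SL}(n,\Z)$ with $n\ge3$. Ma, Tiwari and Yu \cite{MTY} have now settled the cocompact lattices in reductive groups, extending work of Lafforgue \cite{Laf}. Their proof rests on a decay estimate which fails in the presence of amenable subgroups of exponential growth.

The natural goal is the Baum--Connes conjecture for all lattices, or at least its consequence that the trace is integral on $K_0(C^*_r\Gamma)$ for torsionfree $\Gamma$. \emph{This paper falls short of that goal: it proves neither statement for $\mathrm{SL}(n,\Z)$ or its congruence subgroups.} We prove a weaker result which holds in every rank and needs neither cocompactness nor decay.

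Write a countable group as $\Gamma=F/N$, where $F$ is free on a countable set $S$, and let $\bar u\in\Gamma$ be the image of $u\in F$. The \emph{abelian cover} of this presentation is
\[
\tG=F/[N,N].
\]
It is an extension of $\Gamma$ by the free abelian group $N/[N,N]$. Let $E=\Gamma\times S$ be the edge set of the Cayley graph, where $(x,s)$ runs from $x$ to $x\bar s$. A \emph{magnetic field} is a point $\theta$ of the torus $\Omega=(\R/2\pi\Z)^E$. It defines a unitary representation of $F$ on $\ell^2\Gamma$ by
\[
\pi_\theta(s)\,\delta_{x\bar s}=e^{i\theta(x,s)}\,\delta_x .
\]
Thus $\pi_0$ is the regular representation of $\Gamma$. Let $h\in M_k(\C F)$ be self-adjoint with $\pi_0(h)$ invertible. The \emph{label} of $h$ is the unnormalized von Neumann trace of the positive spectral projection of $\pi_0(h)$. The labels are exactly the traces of projections in matrix algebras over $C^*_r\Gamma$.

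\begin{theorem}[Lattices in virtually connected Lie groups]\label{thm:main}
Let $\Gamma=F/N$ be a lattice in a virtually connected Lie group.
\begin{enumerate}
\item The group $\tG$ is torsionfree. Its reduced and maximal assembly maps are bijective for every separable coefficient algebra.
\item The image of $K_*(C^*_r\tG)\to K_*(C^*_r\Gamma)$ lies in the image of the assembly map of $\Gamma$.
\item If $h\in M_k(\C F)$ is self-adjoint and $\pi_\theta(h)$ is invertible for all $\theta\in\Omega$, then the label of $h$ is an integer.
\end{enumerate}
\end{theorem}

\noindent The lattice may have torsion and property (T). In the latter case, if $\Gamma$ is infinite, $\tG$ satisfies the maximal conjecture although it is an abelian extension of a Kazhdan group.

The most general statements are Theorems~\ref{thm:kernels} and~\ref{thm:flux}. The second proves (3) by a direct argument for every countable group without elements of order two. This includes the recent counterexample \cite{OAI} to the Kadison--Kaplansky conjecture.

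Several ideas come from earlier work. The description of $\tG$ by flows goes back to Magnus \cite{Mag}; see also \cite{DLS}. Walls in homology covers were used by Arzhantseva, Guentner and \v Spakula \cite{AGS}. Cornulier, Stalder and Valette \cite{CSV} showed that the Haagerup property passes from $\Gamma$ to $\tG$. Our observation is that, for \emph{any} $\Gamma$, the flows give an action which is proper modulo the abelian kernel, and that this suffices for the method of Higson and Kasparov \cite{HK}. The proof of Theorem~\ref{thm:flux} is modelled on the flux insertion arguments of Laughlin \cite{Lau} and Oshikawa \cite{Osh}. For free groups its conclusion is a theorem of Pimsner and Voiculescu \cite{PV}.

\section{The status of the Baum--Connes conjecture}

\noindent We collect the published results that we use. Groups denoted by $G$ are countable, and coefficient algebras are separable.

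\begin{theorem}[Known results]\label{thm:status}\mbox{}
\begin{enumerate}
\item\label{it:HK} Let $G$ act by affine isometries on a separable infinite-dimensional real Hilbert space $H$. Give $Z=H\times[0,\infty)$ the coarsest topology in which $\|v\|^2+t^2$ and all $\langle v,w\rangle$, $w\in H$, are continuous functions of $(v,t)$. Then $Z$ is a second countable locally compact $G$-space. There is a separable nuclear $G$-$C_0(Z)$-algebra $\mathcal A$ such that the identity of $C_0(\R)$ factors through $\mathcal A$ in equivariant $E$-theory.
\item\label{it:nat} The maximal assembly map is natural for equivariant $E$-theory morphisms of the coefficients. So is the reduced one if $G$ is exact.
\item\label{it:Tu} If $G$ acts topologically amenably on a second countable locally compact space $Z$, then both assembly maps are bijective for every $G$-$C_0(Z)$-algebra.
\item\label{it:Borel} Such an action is topologically amenable if there are Borel maps $m_n\colon Z\to\mathrm{Prob}(G)$ with $\|g\,m_n(z)-m_n(gz)\|_1\to0$ for all $g$ and $z$.
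\item\label{it:exact} Discrete subgroups of virtually connected Lie groups are exact. Amenable groups are exact, and exactness passes to extensions.
\item\label{it:trace} If $G$ is torsionfree, the canonical trace is integral on the image of the reduced assembly map.
\item\label{it:funct} With trivial coefficients, the maximal assembly map is natural for group homomorphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion \eqref{it:HK} is the Bott--Dirac theorem of \cite{HK}; see also \cite[Section~3]{HG}. Properness of the action is not needed for this factorization. It is used there to show that $\mathcal A$ is a proper algebra. For \eqref{it:nat} see \cite{GHT,HG}. Assertion \eqref{it:Tu} combines \cite{Tu} and \cite{CEO}. The remaining assertions are in \cite{Ren}, \cite{KW}, \cite{Lueck} and \cite{MV}, respectively.
\end{proof}

\section{Some preliminaries about flows on Cayley graphs}

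\noindent In this section $\Gamma=F/N$ is any countable group. It acts freely on $E$ from the left. For $u\in F$ let $b(u)\in\Z[E]$ count, with signs, how often the path from $1$ spelled by $u$ crosses each edge. Then
\[
b(uv)=b(u)+\bar u\,b(v),\qquad \partial b(u)=\bar u-1 .
\]
The fundamental group of the Cayley graph is $N$, and $b|_N$ is its Hurewicz map. Hence $u\in[N,N]$ if and only if $\bar u=1$ and $b(u)=0$.

The group $\tG$ is torsionfree. Indeed, let $u$ have finite order in $\tG$. The group $F_1=\langle u\rangle N$ is free, so its abelianization is torsionfree and $u\in[F_1,F_1]$. Since $F_1/N$ is cyclic, $u\in N$. As $N/[N,N]$ is torsionfree, $u\in[N,N]$.

\begin{lemma}\label{lem:action}
For every $m\ge2$ there is an affine isometric action of $F/[N,N]N^m$ on a separable real Hilbert space such that, for every $r$, the set $\{u:\|u\cdot0\|\le r\}$ has finite image in $\Gamma$.
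\end{lemma}

\begin{proof}
Choose weights $w\colon S\to\{1,2,\dots\}$ with finite fibres. The weighted word length $\ell$ on $\Gamma$ then has finite balls. Let $H$ be the real Hilbert space of functions $v\colon E\to\C$ with $\sum w(s)|v(x,s)|^2<\infty$. Put $\zeta=e^{2\pi i/m}$ and
\[
(u\cdot v)(e)=\zeta^{b(u)(e)}\bigl(v(\bar u^{-1}e)+1\bigr)-1 .
\]
By the cocycle identity this is an affine isometric action of $F$. The subgroup $[N,N]N^m$ acts trivially.

Suppose $\bar u\ne1$. Consider the edges $e$ with $b(u)(e)\not\equiv0 \pmod m$, and let $D$ be the set of vertices which they connect to $1$. Each such edge has both or none of its endpoints in $D$. So the coefficients of $\partial b(u)=\bar u-1$ on $D$ sum to zero modulo $m$. This forces $\bar u\in D$. Hence these edges contain a simple path from $1$ to $\bar u$, and
\[
\|u\cdot0\|^2\ge|\zeta-1|^2\,\ell(\bar u).\qedhere
\]
\end{proof}

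The coordinates of $\Omega$ are permuted by $\Gamma$. We realize $\mathcal C=C(\Omega)\rtimes_r\Gamma$ as an algebra of families $(T_\theta)_{\theta\in\Omega}$ of operators on $\ell^2\Gamma$, with the supremum norm. Here $g\in\Gamma$ acts by $\pi_0(g)$, and $f\in C(\Omega)$ acts by $\delta_x\mapsto f(x^{-1}\theta)\delta_x$. The family $(\pi_\theta(u))_\theta$ lies in $\mathcal C$. Its only nonzero entries are
\[
\pi_\theta(u)(x,x\bar u)=e^{i\langle\theta,\,x\,b(u)\rangle}.
\]
Let $d\theta$ be the Haar probability measure on $\Omega$.

\begin{lemma}\label{lem:field}\mbox{}
\begin{enumerate}
\item The families $(\pi_\theta(u))_\theta$ generate a copy of $C^*_r\tG$ in $\mathcal C$. Its canonical trace is $\tau(T)=\int T_\theta(1,1)\,d\theta$.
\item An element $T\in M_k(\mathcal C)$ is invertible if every $T_\theta$ is invertible.
\item For a projection $P\in M_k(\mathcal C)$ put $n(\theta)=\Tr P_\theta(1,1)$. Then $\int n\,d\theta=n(0)$.
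\end{enumerate}
\end{lemma}

\begin{proof}
(1) Haar measure is invariant and has full support, so $\tau$ is a faithful trace on $\mathcal C$. Its value on $u\in F$ is $1$ if $\bar u=1$ and $b(u)=0$, and is $0$ otherwise. It therefore restricts to the canonical trace of $\tG$.

(2) If $\Gamma$ is finite, $T$ is a continuous matrix function on a compact space. If $\Gamma$ is infinite, some $\theta$ has a dense orbit. Every $T_{\theta'}$ is then a strong limit of unitary conjugates of $T_\theta$. So $T\mapsto T_\theta$ is injective and preserves spectra.

(3) Let $\Omega'=[-\pi,\pi]^E$. The equivariant maps $\Omega'\to\Omega$, $\theta\mapsto t\theta$, for $0\le t\le1$, induce a homotopy of homomorphisms $\mathcal C\to C(\Omega')\rtimes_r\Gamma$. The product probability measure gives a trace on the target. Its value on the image of $P$ does not depend on $t$. This value is $n(0)$ for $t=0$ and $\int n\,d\theta$ for $t=1$.
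\end{proof}

In particular, evaluation at $\theta=0$ is the quotient map $C^*_r\tG\to C^*_r\Gamma$, and it preserves the traces of projections.

\section{Proof of Theorem~\ref{thm:main}}

\noindent We first extend the Higson--Kasparov theorem to actions that are proper only modulo an amenable normal subgroup.

\begin{proposition}\label{prop:relative}
Let $A$ be an amenable normal subgroup of a countable group $G$, and put $\Gamma=G/A$. Let $G$ act by affine isometries on a separable real Hilbert space $H$. Suppose that $\{g:\|g\cdot0\|\le r\}$ has finite image in $\Gamma$ for every $r$.

Then the maximal assembly map of $G$ is bijective for all coefficients. If $\Gamma$ is exact, so is the reduced one.
\end{proposition}

\begin{proof}
After adding a trivial summand we may assume that $H$ has infinite dimension. Let $Z$ and $\mathcal A$ be as in Theorem~\ref{thm:status}\,\eqref{it:HK}. We claim that $G$ acts amenably on $Z$.

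For $x\in\Gamma$ and $v\in H$ define
\begin{gather*}
\rho_x(v)=\inf\{\|v-g\cdot0\|:\bar g=x\},\qquad \rho(v)=\inf_x\rho_x(v),\\
\Phi(v)=\{x\in\Gamma:\rho_x(v)<\rho(v)+1\}.
\end{gather*}
We have $\rho_{\bar gx}(gv)=\rho_x(v)$, so $\Phi(gv)=\bar g\,\Phi(v)$. The set $\Phi(v)$ is nonempty. Any two of its elements have lifts $g,g'$ with $\|g^{-1}g'\cdot0\|<2\rho(v)+2$. By the hypothesis, $\Phi(v)$ is therefore finite. The functions $v\mapsto\|v-g\cdot0\|$ are weakly lower semicontinuous, so $(v,t)\mapsto\Phi(v)$ is a Borel map on $Z$.

Choose probability measures $\nu_n$ on $A$ with $\|a\nu_n-\nu_n\|_1\to0$ for all $a\in A$. Choose a lift $\tilde x\in G$ of each $x\in\Gamma$, and put
\[
m_n(v,t)=\frac1{|\Phi(v)|}\sum_{x\in\Phi(v)}\tilde x\,\nu_n .
\]
For $g\in G$ write $g\tilde x=\widetilde{\bar gx}\,a(g,x)$ with $a(g,x)\in A$. Then
\[
\|g\,m_n(v,t)-m_n(gv,t)\|_1\le\max_{x\in\Phi(v)}\|a(g,x)\nu_n-\nu_n\|_1\longrightarrow0 .
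\]
The claim follows from Theorem~\ref{thm:status}\,\eqref{it:Borel}.

Let $B$ be a coefficient algebra. By Theorem~\ref{thm:status}\,\eqref{it:Tu}, both assembly maps are bijective for $B\otimes\mathcal A$. By \eqref{it:HK} and \eqref{it:nat}, the maximal assembly map for $B\otimes C_0(\R)$ is a retract of that for $B\otimes\mathcal A$. It is therefore bijective, and suspension only shifts the degree. If $\Gamma$ is exact, then $G$ is exact by \eqref{it:exact}, and the same argument applies to the reduced map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lattice $\Gamma$ is exact by Theorem~\ref{thm:status}\,\eqref{it:exact}. Pull back the action of Lemma~\ref{lem:action}, with $m=2$, to $\tG$. Proposition~\ref{prop:relative} applies with $A=N/[N,N]$. Together with the torsionfreeness shown above, this gives (1).

By (1), every class in $K_*(C^*_r\tG)$ is the image of a maximally assembled class. Theorem~\ref{thm:status}\,\eqref{it:funct} now gives (2).

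In the situation of (3), Lemma~\ref{lem:field} shows that $h$ is invertible over $\mathcal C$, and hence over the subalgebra $C^*_r\tG$. Let $P\in M_k(C^*_r\tG)$ be its positive spectral projection. By (1) and Theorem~\ref{thm:status}\,\eqref{it:trace}, the trace of $P$ is an integer. By Lemma~\ref{lem:field}\,(3), it equals the label of $h$.
\end{proof}

\begin{remark}
Let $\Gamma$ be a torsionfree subgroup of finite index in $\mathrm{SL}(3,\Z)$. Its maximal assembly map misses the Kazhdan projection, while that of $\tG$ is bijective. So the maximal conjecture does not descend to quotients by abelian normal subgroups. This is why part (2) gives no control of the classes which fail to lift.
\end{remark}

\section{Generalizations}

\noindent The proof above used only that the lattice is exact and that the kernel is amenable. Lemma~\ref{lem:action} and Proposition~\ref{prop:relative} give the following at once.

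\begin{theorem}[Amenable kernels]\label{thm:kernels}
Let $M\subset N$ be normal subgroups of a countable free group $F$. Suppose that $N/M$ is amenable and that $M\subset[N,N]N^m$ for some $m\ge2$. Then the maximal assembly map of $F/M$ is bijective for all coefficients. If $F/N$ is exact, so is the reduced one.
\end{theorem}

\noindent For the trace, exactness can be removed as well. If $\Gamma$ has no elements of order two, one can choose $S$ so that $S\sqcup S^{-1}$ maps injectively to $\Gamma\smallsetminus\{1\}$. The Cayley graph is then simplicial.

\begin{theorem}[Countable groups]\label{thm:flux}
Let $\Gamma=F/N$ be a countable group without elements of order two, and let $S\sqcup S^{-1}\to\Gamma\smallsetminus\{1\}$ be injective.
\begin{enumerate}
\item The canonical trace is integral on $K_0(C^*_r\tG)$. In particular, $C^*_r\tG$ has no projections other than $0$ and $1$.
\item If $h\in M_k(\C F)$ is self-adjoint and all $\pi_\theta(h)$ are invertible, then the label of $h$ is an integer.
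\end{enumerate}
\end{theorem}

\noindent The flux argument first gives a half-integer. The following lemma removes the denominator. We write $x\in e$ if $x$ is an endpoint of the edge $e$.

\begin{lemma}\label{lem:parity}
Let $\Gamma$ and $S$ be as in Theorem~\ref{thm:flux}, but with $S$ finite and not necessarily generating. Let $c\colon E\times E\to\Z/2$ be $\Gamma$-invariant and symmetric, with zero diagonal and finitely supported rows. Suppose that $\sum_{e\ni x}c(e,f)=0$ for all vertices $x$ and edges $f$. Then the sum of $c(e,f)$ over all unordered pairs of distinct edges at $1$ vanishes.
\end{lemma}

\begin{proof}
Choose a subset of $\Gamma\smallsetminus\{1\}$ containing exactly one element of each pair $\{g,g^{-1}\}$. Put $\epsilon(x,y)=1$ if $x^{-1}y$ lies in this subset, and $\epsilon(x,y)=0$ otherwise. Define
\[
\eta(e,f)=\sum_{x\in e,\ y\in f}\epsilon(x,y)\in\Z/2 .
\]
Since $\epsilon(x,y)+\epsilon(y,x)=1$ for $x\ne y$, the sum $\eta(e,f)+\eta(f,e)$ is the number of common endpoints of $e$ and $f$, modulo two.

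For fixed $f$ the hypothesis gives $\sum_e c(e,f)\eta(e,f)=0$. Hence the sum of $c\,\eta$ over the $\Gamma$-orbits of ordered pairs is zero. It has only finitely many nonzero terms.

For $e\neq f$ the pairs $(e,f)$ and $(f,e)$ lie in different orbits. Indeed, the square of an element exchanging $e$ and $f$ fixes $e$, so that element would have order two. Grouping these two orbits, we find that $c$ sums to zero over the orbits of unordered pairs of distinct edges with a common endpoint. This endpoint is unique, so each such orbit has exactly one representative at $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flux}]
Given a projection $p$ over $C^*_r\tG$, choose a self-adjoint matrix $h$ over $\C F$ at distance less than one from $2p-1$. Then $h$ is invertible, and its positive spectral projection is homotopic to $p$. By Lemma~\ref{lem:field}, both assertions therefore reduce to the following claim: if $h\in M_k(\C F)$ is self-adjoint and invertible over $\mathcal C$, with positive spectral projection $P$, then
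\[
\int_\Omega n\,d\theta\in\Z,\qquad\text{where } n(\theta)=\Tr P_\theta(1,1).
\]
The integrality of the trace excludes nontrivial projections because the trace is faithful. We discard the generators not occurring in $h$, so that $S$ is finite. We shall not use that $S$ generates $\Gamma$.

\smallskip\noindent\emph{Step 1: holonomy.}
Write $P_\theta$ as the integral of the resolvent of $\pi_\theta(h)$ over a fixed contour. These resolvents are uniformly bounded. They and their adjoints are strongly continuous in $\theta$. Each coordinate $\theta_e$ enters only a fixed finite set of entries of $\pi_\theta(h)$. Hence $\partial_eP$ is a continuous function from $\Omega$ to the trace class operators. If finitely many coordinates vary, then $P$ varies smoothly in trace norm.

Along a piecewise smooth loop in which finitely many coordinates vary, solve $U'=[P',P]\,U$ with $U(0)=1$. Then $U-1$ is of trace class, and $U$ carries the initial projection to the current one. Let $\hol$ be the Fredholm determinant of the final unitary on the range of the initial projection. It is multiplicative under concatenation and independent of the base point on the loop. Put
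\[
\omega=i\Tr(P\,dP\wedge dP).
\]
If the loop lifts to the boundary of a piecewise smooth chain $D$ in the universal cover of a finite-dimensional subtorus coset, then
\begin{equation}\label{eq:stokes}
\hol=\exp\Bigl(i\int_D\omega\Bigr).
\end{equation}
To see this, use radial transport on the cover to write $P=VP_*V^*$, where $P_*$ is constant and $V-1$ is smooth and of trace class. Put $\alpha=\Tr(P_*V^*dV\,P_*)$. Then $\hol=\exp(-\oint\alpha)$ and $d\alpha=\Tr(P\,dP\wedge dP)$, so Stokes' theorem gives \eqref{eq:stokes}.

\smallskip\noindent\emph{Step 2: edge loops.}
Let $k_e(\theta)$ be the holonomy of $t\mapsto\theta+t\delta_e$, $0\le t\le2\pi$. It is a continuous circle-valued function on $\Omega$. Such a function is a character times the exponential of a continuous function. Thus
\[
k_e(\theta)=\exp\Bigl(i\sum_fc(e,f)\theta_f+i\varphi_e(\theta)\Bigr),
\]
where $c(e,\cdot)$ is integral, finitely supported and uniquely determined, and $\varphi_e$ is real and continuous. We have $k_{ge}(g\theta)=k_e(\theta)$, and $\Gamma$ acts freely on $E$. So $c$ is invariant, and we may arrange $\varphi_{ge}(g\theta)=\varphi_e(\theta)$.

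Since $k_e$ does not depend on $\theta_e$, we have $c(e,e)=0$. For $e\ne f$ apply \eqref{eq:stokes} to the rectangles $[0,2\pi]\times[0,t]$ in the $(e,f)$-plane, and let $t$ increase to $2\pi$. The integral of $\omega(\partial_e,\partial_f)$ over the resulting two-torus is $-2\pi c(e,f)$. Consequently
\begin{equation}\label{eq:mean}
\int_\Omega\omega(\partial_e,\partial_f)\,d\theta=-\frac{c(e,f)}{2\pi}.
\end{equation}
In particular, $c$ is antisymmetric.

\smallskip\noindent\emph{Step 3: the gauge loop.}
Let $e_1,\dots,e_r$ be the edges at $1$. Put $\sigma_j=1$ for outgoing edges and $\sigma_j=-1$ for incoming ones, and let $v=\sum\sigma_j\delta_{e_j}$. If $\chi$ is the projection onto $\delta_1\otimes\C^k$, then
\[
P_{\theta+tv}=e^{it\chi}P_\theta\,e^{-it\chi}.
\]
Writing $P=P_\theta$, differentiation shows that transport along this loop is
\[
U(t)=e^{it\chi}\exp\bigl(-it\,(P\chi P+(1-P)\chi(1-P))\bigr).
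\]
Its holonomy at $t=2\pi$ is therefore $\exp(-2\pi i\Tr P\chi P)=e^{-2\pi i\,n(\theta)}$.

In $\R^r$, compare the segment from $0$ to $2\pi v$ with the staircase that moves by $2\pi\sigma_j$ in the $j$-th coordinate for $j=1,\dots,r$. Let $D$ be a chain bounded by their difference. The projection of $\partial D$ to each coordinate plane is a right triangle with legs $2\pi$. Hence $\int_Dd\theta_{e_j}\wedge d\theta_{e_l}=\pm2\pi^2$ for $j<l$. Translated by $\theta$, the staircase projects to a concatenation of edge loops based at $\theta$. So \eqref{eq:stokes} gives
\[
e^{-2\pi i\,n(\theta)}=\prod_jk_{e_j}(\theta)^{\sigma_j}\cdot\exp\Bigl(i\int_{\theta+D}\omega\Bigr).
\]
Both $n$ and $\theta\mapsto\int_{\theta+D}\omega$ are real and continuous on $\Omega$. Comparing characters yields
\begin{equation}\label{eq:cycle}
\sum_j\sigma_j\,c(e_j,f)=0\qquad\text{for all }f\in E.
\end{equation}
As $\Omega$ is connected, there is an integer $\kappa$ with
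\[
-2\pi\,n(\theta)=\sum_j\sigma_j\varphi_{e_j}(\theta)+\int_{\theta+D}\omega+2\pi\kappa
\qquad\text{for all }\theta.
\]

\smallskip\noindent\emph{Step 4: averaging.}
Integrate the last identity over $\Omega$. Each generator contributes one outgoing and one incoming edge at $1$. These edges are translates of each other, so the integrals of the $\varphi_{e_j}$ cancel. By \eqref{eq:mean} we obtain
\[
-2\int_\Omega n\,d\theta=\sum_{j<l}\pm\,c(e_j,e_l)+2\kappa .
\]
By \eqref{eq:cycle} and invariance, the reduction of $c$ modulo two satisfies the hypotheses of Lemma~\ref{lem:parity}. The right side is therefore even.
\end{proof}

\begin{remark}
The hypothesis on all magnetic fields cannot be dropped. For $\Gamma=\Z/3$ there are labels $1/3$. For the torsionfree group of \cite{OAI}, the algebra $C^*_r\Gamma$ contains a projection of trace strictly between $0$ and $1$. By Theorem~\ref{thm:flux} and Lemma~\ref{lem:field}, its class does not lift to $K_0(C^*_r\tG)$. Whether a torsionfree lattice can have a non-integral label is not decided here. By Theorem~\ref{thm:main}, any gap with such a label is closed by some magnetic field.
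\end{remark}

\end{document}
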